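\documentclass[letterpaper, oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\psr}[2]{#1[\![#2]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\height}{ht}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
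\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Arcs on Varieties with Small Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Nash map of a normal complex variety is bijective if some projective resolution has an exceptional locus of less than half the dimension. The same holds at exactly half the dimension when the canonical class is relatively nef, a case which includes all surfaces. In every dimension at least three we construct counterexamples immediately above this bound. It follows that a small resolution guarantees bijectivity precisely up to dimension four, and a crepant resolution precisely up to dimension three.
\end{abstract}

\section*{Introduction}

Let $X$ be a normal complex variety of dimension $n$, and let $\pi:Y\to X$ be a projective resolution of singularities. Each irreducible component of $\pi^{-1}(\Sing X)$ determines a family of arcs through the singular locus of $X$. Our aim is to find how small the exceptional locus of $\pi$ must be to ensure that none of these families contains another, and that the Nash problem has a positive answer.

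J.\ F.\ Nash \cite{Nas95} attached a divisorial valuation to each irreducible component of the space of arcs through $\Sing X$. He proved that these valuations are \emph{essential}: on every resolution, their centers are components of the preimage of $\Sing X$. The \emph{Nash problem} asks whether all essential valuations arise in this way. The answer is positive for surfaces, by a theorem of J.\ Fern\'andez de Bobadilla and M.\ Pe Pereira \cite{FdBPP12}, and negative in every higher dimension \cite{IK03,dF13,JK13}.

The higher dimensional cases which are completely understood tend to rely on a group action or on explicit equations. They include toric varieties \cite{IK03}, Schubert varieties in Grassmannians \cite{DN17}, and certain compound Du Val singularities \cite{JK13} (see \cite{FLZ26} for recent work on the latter). Our starting point is the study of generic determinantal varieties by R.\ Docampo \cite{Doc13}. His ordering of the orbits in the arc space shows that the arcs through the singular locus form a single family. This family comes from the exceptional locus of a small resolution. Such families are beyond the reach of the two main general criteria, which apply to non-uniruled divisors \cite{LJR12} and to divisors on minimal models \cite{dFD16}. We treat them here without any group action.

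\subsection{Exceptional loci of half dimension}

The first result, proven as Theorem \ref{thm:half}, extends the case of surfaces to all dimensions.

\begin{introtheorem}[Nash problem up to half dimension]\label{A}
Let $e$ be the dimension of the exceptional locus of $\pi$, and let $f$ be the largest dimension of a fiber. Assume one of the following:
\begin{enumerate}
\item $e+f<n$, which holds in particular if $2e<n$;
\item $2e=n$ and $K_Y$ is $\pi$-nef.
\end{enumerate}
Then the Nash map of $X$ is bijective, and the components of the space of arcs through $\Sing X$ correspond bijectively to the components of the exceptional locus.
\end{introtheorem}

The minimal resolution of a singular normal surface satisfies the second condition. Nothing is assumed about the singularities of $X$ beyond normality, or about the singularities of the exceptional locus.

Theorem \ref{A} follows from a statement valid for all smooth minimal models, which appears as Theorem \ref{thm:nef}.

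\begin{introtheorem}[Nash families on smooth minimal models]\label{B}
Assume that $K_Y$ is $\pi$-nef, and let $Z$ be a component of the exceptional locus. If $\ord_Z$ is not in the image of the Nash map, then there is a component $Z'$ such that
\[
\dim Z'>\dim Z
\qquad\text{and}\qquad
\codim Z'\le \dim Z-\dim\pi(Z).
\]
In particular, the Nash map is bijective if the exceptional locus is equidimensional.
\end{introtheorem}

As in \cite{LJR12,dFD16}, we begin with a wedge provided by the curve selection lemma of A.\ Reguera \cite{Reg06}. The idea of playing the Jacobian of a wedge against a nef canonical class is due to T.\ de Fernex and R.\ Docampo \cite{dFD16}. We form the Jacobian from derivations of the coefficient field alone, and this lets us read off the codimensions of the centers of both the special and the generic arc. The resulting inequality is then combined with the dimension count for rational curves of P.\ Ionescu and J.\ Wi\'sniewski \cite{Wis91}.

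\subsection{Sharpness}

The bound $n/2$ cannot be raised in any dimension. The following is Theorem \ref{thm:examples}.

\begin{introtheorem}\label{C}
For all integers $a,c\ge1$ there is a normal affine variety of dimension $n=a+c+1$, with a single singular point, which has two essential valuations and only one Nash valuation. It admits a projective resolution whose exceptional locus has two components, of codimensions $a$ and $c$. In particular, for each $n\ge3$ the Nash map can fail to be bijective when $e=\lfloor n/2\rfloor+1$.
\end{introtheorem}

The examples are torus quotients of hypersurfaces defined by a symmetric $2\times2$ determinant. The containment between the two families comes from deforming a matrix while preserving its determinant, much as in \cite[\S4]{Doc13}. The use of lines in an exceptional divisor to produce such containments goes back to \cite{IK03}. The use of small discrepancies and factoriality to prove that a valuation is essential goes back to \cite{dF13,JK13}. For $a\ge2$ our obstruction is different: the deformation requires choosing one of two lines, and these are conjugate over the residue field of the valuation.

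\subsection{Small and crepant resolutions}

In low dimensions, flips and flops allow us to improve a given resolution. Together with the examples, this gives exact ranges (see Corollary \ref{cor:ranges}).

\begin{introtheorem}\label{D}
The Nash map is bijective for all normal $n$-folds with a small projective resolution if and only if $n\le4$. It is bijective for all normal $n$-folds with a crepant projective resolution if and only if $n\le3$.
\end{introtheorem}

One borderline case is not decided in this paper: $2e=n\ge6$ with $K_Y$ not $\pi$-nef. Our argument for $n=4$ uses the smoothness of flips, which we do not know in that case.

\section{Arc spaces and the Nash map}

This section collects the known results that we need. Varieties are irreducible, quasi-projective and defined over $\CC$, and $X$ is always normal of dimension $n$. A \emph{resolution} is a projective birational morphism $\pi:Y\to X$ with $Y$ smooth. It is \emph{small} if its exceptional locus $\Exc(\pi)$ has codimension at least two.

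If $\pi$ is small, or if $K_Y$ is $\pi$-nef, then $\pi$ is an isomorphism over the smooth locus of $X$, by purity of the exceptional locus and the negativity lemma. In these cases $\Exc(\pi)=\pi^{-1}(\Sing X)$.

\subsection{Families of arcs}\label{sec:nash}

Let $X_\infty$ be the arc space of $X$. For a subvariety $Z\subsetneq Y$, the arcs on $Y$ centered in $Z$ form an irreducible set. We write $N_Z\subset X_\infty$ for the closure of its image. The generic arc of $N_Z$ induces the valuation $\ord_Z$.

The space of arcs through $\Sing X$ is the union of the sets $N_Z$, as $Z$ runs over the components of $\pi^{-1}(\Sing X)$. When $N_Z$ is maximal among these sets, $\ord_Z$ is called a \emph{Nash valuation}. A divisorial valuation with value group $\ZZ$ is \emph{essential} if, on every smooth model proper and birational over $X$, its center is a component of the preimage of $\Sing X$. Nash valuations are essential, and this inclusion is the \emph{Nash map}; see \cite{Nas95} and \cite[\S2]{IK03}.

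Hence the Nash map is bijective as soon as, on one resolution, every component of $\pi^{-1}(\Sing X)$ gives a Nash valuation. Some authors define essential valuations using only models that are projective, or that are isomorphic to $X$ over its smooth locus. Our results hold with each of these conventions.

\subsection{Wedges}\label{sec:wedges}

A \emph{wedge} is a morphism $w:\Spec\psr K{s,t}\to X$, where $K$ is a field containing $\CC$. Setting $s=0$ gives its \emph{special arc}, and passing to $\psr{K(\!(s)\!)}{t}$ gives its \emph{generic arc}.

We use the curve selection lemma \cite[Cor.~4.8]{Reg06} in the following form. If $N_Z\subsetneq N_{Z'}$, then there is a wedge whose special arc lies over the generic point of $N_Z$ and whose generic arc lies in $N_{Z'}\setminus N_Z$. After enlarging $K$, we may assume that it is algebraically closed.

\subsection{Log discrepancies}\label{sec:disc}

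Let $O$ be a local ring of a normal Gorenstein variety. We write $A_O(v)$ for the log discrepancy of a divisorial valuation $v$ which is non-negative on $O$. If $(R,\mm)$ is regular and $v$ is centered at $\mm$, then $A_R(v)\ge\dim R$, with equality only for $v=\ord_\mm$. We also need the Zariski--Nagata inequality \cite[(38.3)]{Nag62}: for a non-zero prime $\pp\subset R$, we have $\ord_\pp\le\ord_\mm$ on $R$.

\section{Wedges and the canonical class}

In this section $\pi:Y\to X$ is an arbitrary resolution. A curve is called \emph{contracted} if it is complete and $\pi$ maps it to a point.

\begin{proposition}[The wedge inequality]\label{prop:wedge}
Let $Z$ be a component of $\pi^{-1}(\Sing X)$ such that $\ord_Z$ is not a Nash valuation. Then there exist a subvariety $W\subset\pi^{-1}(\Sing X)$, an algebraically closed field $K\supset\CC$, and a non-zero effective $1$-cycle $\gamma$ on $Y_K$ with the following properties.
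\begin{enumerate}
\item The components of $\gamma$ are contracted rational curves.
\item The support of $\gamma$ is connected, meets $W_K$, and contains a $K$-point lying over the generic point of $Z$.
\item $\codim Z\ \ge\ \codim W+1+K_Y\cdot\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $N_Z\subsetneq N_{Z'}$ for another component $Z'$. Let $w:S=\Spec\psr K{s,t}\to X$ be a wedge as in Section \ref{sec:wedges}. It is dominant, because its special arc is. There is a composition of point blowing-ups $\sigma:\Sigma\to S$ such that $w$ lifts to a morphism $g:\Sigma\to Y$. We identify the punctured spectrum $S^\circ$ with an open subset of $\Sigma$.

Let $W$ be the closure of the image under $g$ of the generic point of $\{t=0\}$. This is the center of the lift of the generic arc. Since the generic arc lies in $N_{Z'}\setminus N_Z$, we have $W\subset\pi^{-1}(\Sing X)$ and $W\not\subset Z$. As $Z$ is a component of $\pi^{-1}(\Sing X)$, it follows that $Z\not\subset W$.

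Write $\sigma^*\{s=0\}=\Gamma+G$, where $\Gamma\simeq\Spec\psr Kt$ is the strict transform, and let $\gamma$ be the push-forward of $G$ to $Y_K$. The image of $\sigma^{-1}(0)$ in $Y_K$ is connected. It contains the center of the lifted special arc, which lies over the generic point of $Z$. It also contains the image of the closed point of the strict transform of $\{t=0\}$, which lies in $W_K$. These two points are distinct because $Z\not\subset W$. So this image is a connected curve, equal to the support of $\gamma$, and the first two properties follow.

Set $c=\codim Z$ and $b=\codim W$. The line bundle $L=g^*\omega_Y^{-1}$ is trivial on $S^\circ$; let $\varepsilon$ be a trivializing section. As a rational section on $\Sigma$ it has a $\sigma$-exceptional divisor $D$. Since $\Gamma+G$ is principal, the order of $\varepsilon|_\Gamma$ as a rational section of $L|_\Gamma$ is
\begin{equation}\label{eq:eps}
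\Gamma\cdot D=-G\cdot D=-G\cdot L=K_Y\cdot\gamma.
\end{equation}

Any $\CC$-derivation $\delta$ of $\psr K{s,t}$ extends to the structure sheaf of $S^\circ$. Composing with $g^*$, it defines a section $\delta g$ of $g^*T_Y$ over $S^\circ$. Given $n$ derivations, we can write
\[
\delta_1g\wedge\dots\wedge\delta_ng=J(\delta_1,\dots,\delta_n)\,\varepsilon,
\qquad
J(\delta_1,\dots,\delta_n)\in\OO(S^\circ)=\psr K{s,t}.
\]
We claim that
\begin{equation}\label{eq:div}
t^b \text{ divides } J(\delta_1,\dots,\delta_n)\quad\text{whenever}\quad \delta_1t=\dots=\delta_nt=0.
\end{equation}
Indeed, choose \'etale coordinates on $Y$ near the generic point of $W$, the first $b$ of which vanish on $W$. In the local ring of $S$ at $(t)$, the pull-backs of these $b$ coordinates are multiples of $t$, and so are their images under each $\delta_i$. Thus $b$ rows of the Jacobian matrix are divisible by $t$.

Now choose \'etale coordinates $y_1,\dots,y_n$ near the generic point of $Z$, with $Z=\{y_1=\dots=y_c=0\}$. The arc $g|_\Gamma$ lies over the generic point of the set of arcs on $Y$ centered in $Z$, because lifts of dominant arcs are unique. It is therefore given by series $y_i=\sum_j a_{ij}t^j$, where $a_{i0}=0$ for $i\le c$ and the remaining coefficients are algebraically independent over $\CC$. Hence there are $\CC$-derivations $\delta_1,\dots,\delta_n$ of $K$ which act on these coefficients as
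\[
\delta_i=\frac{\partial}{\partial a_{i1}}\quad(i\le c),
\qquad\qquad
\delta_i=\frac{\partial}{\partial a_{i0}}\quad(i>c).
\]
Extend them coefficientwise to $\psr K{s,t}$, and put $J=J(\delta_1,\dots,\delta_n)$. They commute with restriction to $s=0$, where
\[
\delta_1g\wedge\dots\wedge\delta_ng=t^c\,\partial_{y_1}\wedge\dots\wedge\partial_{y_n}.
\]
From \eqref{eq:eps} and \eqref{eq:div} we get
\[
c-K_Y\cdot\gamma=\ord_tJ(0,t)\ge b.
\]

It remains to exclude equality. In that case $J$ is $t^b$ times a unit. By Cramer's rule and \eqref{eq:div}, we have $\partial_sg=\sum h_i\,\delta_ig$ with $h_i\in\psr K{s,t}$. The derivation $\partial=\partial_s-\sum h_i\delta_i$ then satisfies
\[
\partial s=1,\qquad \partial t=0,\qquad \partial(w^*\varphi)=0\quad\text{for all }\varphi\in\CC(X).
\]
Let $\varphi\ne0$ be regular at the image of the closed point of $S$, and write $w^*\varphi=t^m h$ with $t\nmid h$. Then $\partial h=0$. Modulo $t$ we have $h=s^j\eta$ for a unit $\eta\in\psr Ks$, and if $j>0$ we would get $\partial h=s^{j-1}(j\eta+s\,\partial\eta)\ne0$. So $h$ is a unit, and $\varphi$ has order $m$ along both the special and the generic arc. The two arcs therefore induce the same valuation, and have the same center on $Y$. This contradicts $W\ne Z$.
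\end{proof}

\section{Rational curves and bijectivity of the Nash map}

To exploit Proposition \ref{prop:wedge} we need a lower bound for $K_Y\cdot\gamma$. It comes from two standard facts \cite[II.1, II.5]{Kol96}. First, every component of $\Hom(\PP^1,Y)$ through the normalization of a rational curve $C$ has dimension at least $n-K_Y\cdot C$. Second, by bend and break, a positive-dimensional family of rational curves through two fixed points of a projective variety degenerates to a reducible or non-reduced cycle of rational curves through those points.

The next lemma is the Ionescu--Wi\'sniewski inequality \cite{Wis91}, in the relative form that we need. Fix a $\pi$-ample divisor $H$ on $Y$.

\begin{lemma}\label{lem:curves}
Let $e=\dim\Exc(\pi)$, and let $f$ be the largest dimension of a fiber of $\pi$.
\begin{enumerate}
\item Assume that $K_Y$ is $\pi$-nef. Let $Z$ be a component of $\Exc(\pi)$, and put $f_Z=\dim Z-\dim\pi(Z)$. Let $K\supset\CC$ be algebraically closed, and let $C\subset Y_K$ be a contracted rational curve through a $K$-point $p$ lying over the generic point of $Z$. Then
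\[
K_Y\cdot C\ge \codim Z-1-f_Z.
\]
\item If $e+f<n$, then $K_Y$ is $\pi$-nef.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, among the contracted rational curves $C'$ through $p$ with $K_Y\cdot C'\le K_Y\cdot C$, choose one of least $H$-degree. It cannot degenerate to a reducible or non-reduced cycle of rational curves through $p$. Otherwise, since $K_Y$ is nef, a component through $p$ would contradict the choice of $C'$.

Parametrize $C'$ so that $0\mapsto p$, and let $M$ be an irreducible component of $\Hom(\PP^1,Y)$ containing this $K$-point. The curves parametrized by $M$ are contracted, since they have degree zero on the pull-back of an ample divisor of $X$. They sweep out an irreducible subset of $\Exc(\pi)$ containing the generic point of $Z$. So they lie in $Z$, and evaluation at $0$ is a dominant map $M\to Z$.

Let $M'$ be a component of the fiber over $p$; it has dimension $\dim M-\dim Z$. Evaluation at $\infty$ sends $M'$ to the fiber of $Z_K\to X_K$ through $p$, which has dimension $f_Z$. The set $M'$ is stable under the reparametrizations fixing $0$, so its general member does not send $\infty$ to $p$. By bend and break, the general fiber of this second evaluation map has dimension at most one, the dimension of the group fixing $0$ and $\infty$. Therefore
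\begin{equation}\label{eq:IW}
n-K_Y\cdot C'\le\dim M\le\dim Z+f_Z+1,
\end{equation}
and the first part follows.

For the second part, suppose that $K_Y$ is not $\pi$-nef. By the relative cone theorem there is a $K_Y$-negative extremal ray spanned by a contracted rational curve. Choose such a curve $C'$ of least $H$-degree in its ray. No deformation of $C'$ can degenerate to a reducible or non-reduced cycle. The count \eqref{eq:IW} thus applies to any component $M$ containing the normalization of $C'$, with $Z$ replaced by the closure of the locus swept out by $M$. It gives $n+1\le e+f+1$.
\end{proof}

\begin{theorem}[Nash families on smooth minimal models]\label{thm:nef}
Assume that $K_Y$ is $\pi$-nef. Let $Z$ be a component of $\Exc(\pi)$ such that $\ord_Z$ is not a Nash valuation. Then some component $Z'$ satisfies $\dim Z'>\dim Z$ and $\codim Z'\le f_Z$. In particular, if $\Exc(\pi)$ is equidimensional, the Nash map is bijective.
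\end{theorem}

\begin{proof}
Take $W$ and $\gamma$ as in Proposition \ref{prop:wedge}, and let $Z'$ be a component of $\Exc(\pi)$ containing $W$. Nefness is preserved by extension of the ground field, so $K_Y$ is non-negative on every component of $\gamma$. This gives $\codim Z>\codim W\ge\codim Z'$. Moreover, Lemma \ref{lem:curves} applies to one of the components of $\gamma$, so
\[
\codim Z\ \ge\ \codim W+1+(\codim Z-1-f_Z).
\]
Hence $\codim Z'\le\codim W\le f_Z$. The last assertion follows from Section \ref{sec:nash}.
\end{proof}

\begin{theorem}[Nash problem up to half dimension]\label{thm:half}
Assume that $e+f<n$, or that $2e=n$ and $K_Y$ is $\pi$-nef. Then every component of $\Exc(\pi)$ gives a Nash valuation, and the Nash map is bijective.
\end{theorem}

\begin{proof}
In both cases $K_Y$ is $\pi$-nef, by Lemma \ref{lem:curves}. Suppose that a component $Z$ does not give a Nash valuation, and let $Z'$ be as in Theorem \ref{thm:nef}. Then $n\le\dim Z'+f_Z$. The right-hand side is at most $e+f$. It is also at most $\dim Z'+\dim Z\le 2e-1$. In either case we have a contradiction.
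\end{proof}

\section{Threefolds and fourfolds}

We now use the birational geometry of smooth varieties in low dimensions to choose a convenient resolution.

\begin{theorem}[Small resolutions]\label{thm:four}
If $n\le4$ and $X$ has a small resolution, then the Nash map of $X$ is bijective.
\end{theorem}

\begin{proof}
We may assume that $X$ is singular, so $n\ge3$. By Theorem \ref{thm:half}, only the case $n=4$, $e=2$ needs attention, and there it suffices to find a small resolution with nef canonical class.

If $K_Y$ is not $\pi$-nef, consider the contraction over $X$ of a $K_Y$-negative extremal ray. It is small. By a theorem of Y.\ Kawamata \cite{Kaw89}, its exceptional locus is a disjoint union of copies of $\PP^2$ with normal bundle $\OO(-1)^{\oplus2}$. The flip replaces each of them by a copy of $\PP^1$, and is again smooth. (The theorem is stated for projective fourfolds. It applies here because, by the Ionescu--Wi\'sniewski inequality, the contraction is an isomorphism outside finitely many fibers, and so extends to a smooth projective compactification.)

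The flip is a small resolution of $X$ whose exceptional locus has fewer two-dimensional components. After finitely many flips the canonical class is nef.
\end{proof}

\begin{theorem}[Smooth minimal models of threefolds]\label{thm:three}
If $n\le3$ and $X$ has a resolution with $\pi$-nef canonical class, then the Nash map of $X$ is bijective.
\end{theorem}

\begin{proof}
Surfaces are covered by Theorem \ref{thm:nef}, so let $n=3$. By the base point free theorem, a multiple of $K_Y$ defines a birational morphism $Y\to X'$ over $X$. Among the curves contracted by $\pi$, it contracts exactly those on which $K_Y$ is trivial.

Let $\mathfrak a$ be the ideal of $\Sing X$, and let $E$ be the divisorial part of the scheme defined by $\mathfrak a\OO_Y$. Its support is the union of the exceptional divisors of $\pi$. For a sufficiently ample divisor $B$ on $X$, the linear system $|\pi^*B-E|$ has no fixed components. Pick a member $\Delta$, and run the $(K_Y+\epsilon\Delta)$-minimal model program over $X'$ for a small $\epsilon>0$. Curves that are negative on $\Delta$ lie in the base locus, so every step is a flop. For threefolds, such flops exist, preserve smoothness, and terminate \cite[\S6.2]{KM98}. Replacing $Y$ by the final model, we keep $K_Y$ nef and obtain
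\begin{equation}\label{eq:E}
E\cdot C\le0\quad\text{for every contracted curve $C$ with } K_Y\cdot C=0.
\end{equation}

Suppose that a component $Z$ of $\Exc(\pi)$ does not give a Nash valuation. Since $\codim Z\le2$, Proposition \ref{prop:wedge} forces $Z$ to be a curve, $W$ to be a divisor, and $K_Y\cdot\gamma=0$. In particular every component of $\gamma$ is $K_Y$-trivial. The support of $\gamma$ is connected and meets $E_K$. It is not contained in $E_K$, because the generic point of $Z$ does not lie on $E$. Hence some component $C$ of $\gamma$ meets $E_K$ without being contained in it. This contradicts \eqref{eq:E}, which remains valid over $K$.
\end{proof}

\section{Determinantal counterexamples}

Throughout this section $a,c\ge1$ are fixed, and $n=a+c+1$.

\subsection{The varieties}

Consider variables $x=(x_1,\dots,x_a)$, $y=(y_1,\dots,y_c)$ and $u$, together with a symmetric matrix of variables
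\[
z=\begin{pmatrix}z_1&z_2\\z_2&z_3\end{pmatrix}.
\]
Put $q(x)=x_1^2+\dots+x_a^2$, and let $V\subset\AA^{n+3}$ be the hypersurface
\begin{equation}\label{eq:V}
\det z=u^6\left(q(x)+x_1^3y_1u^2\right).
\end{equation}
It is irreducible, and it is normal because its singular locus lies in $\{z=0\}$, which has codimension two in $V$. The equation is homogeneous of degree $(2,0)$ for the grading
\[
\deg x_i=(1,-3),\qquad \deg z_l=(1,0),\qquad \deg y_j=(-1,1),\qquad \deg u=(0,1).
\]
Let $T=(\CC^*)^2$ act accordingly, and let $X=V/\!\!/T$ be the affine quotient. It is normal. We denote by $0\in X$ the image of the origin.

The semistable locus for the character $(1,1)$ is
\[
V^s=\{x\ne0,\ u\ne0\}\ \cup\ \{z\ne0,\ u\ne0\}\ \cup\ \{z\ne0,\ y\ne0\}.
\]
Set $Y=V^s/T$, and let $\pi:Y\to X$ be the natural projective morphism.

\begin{proposition}\label{prop:geom}
The variety $Y$ is smooth of dimension $n$, and $\pi$ is an isomorphism over $X\setminus\{0\}$. The fiber $\pi^{-1}(0)$ has two components,
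\[
Z_1=\{x=0\}\qquad\text{and}\qquad Z_2=\{y=0\},
\]
of codimensions $a$ and $c$. The second is the smooth quadric $Q=\{\det z=q(x)\}\subset\PP^{a+2}$. For $(a,c)=(1,2)$ the resolution $\pi$ is crepant.
\end{proposition}

\begin{proof}
On each of the three open sets above, the degrees of the two non-vanishing groups of variables form a basis of $\ZZ^2$. So $T$ acts freely on $V^s$. We know that $V$ is smooth where $z\ne0$. At a point of $V^s$ with $z=0$ we have $u\ne0$ and $x\ne0$. There the derivative of \eqref{eq:V} with respect to $y_1$ is non-zero if $x_1\neq0$, and the derivative with respect to some $x_i$ is non-zero if $x_1=0$. Hence $V^s$ and $Y$ are smooth.

Every non-constant invariant monomial involves some $x_i$, some $y_j$, and either $u$ or some $z_l$. Conversely, the monomials $x_iy_ju^2$ and $x_iy_j^3z_l^2$ are invariant. The preimage of $0$ in $V$ is therefore
\[
\{x=0\}\cup\{y=0\}\cup\{z=0,\ u=0\}.
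\]
Its complement lies in $V^s$, so $\pi$ is an isomorphism over $X\setminus\{0\}$. The third set above does not meet $V^s$. The first gives a $\PP^c$-bundle over the conic $\det z=0$. The second gives $Q$, after normalizing $u=1$.

By adjunction, the canonical bundle of $Y$ corresponds to the degree of the equation minus the sum of the degrees of the variables. This is $(c-a-1,\ 3a-c-1)$, which vanishes for $(a,c)=(1,2)$. In that case $Y$ carries a nowhere vanishing $n$-form, so $K_X$ is trivial and $\pi$ is crepant.
\end{proof}

\subsection{Containment of the families}

\begin{proposition}\label{prop:contain}
We have $N_{Z_2}\subsetneq N_{Z_1}$.
\end{proposition}

\begin{proof}
A $\CC$-valued arc on $Y$ centered in $Z_2$ lifts to an arc on $V^s$ of the form
\[
(x,z,y,u)=\big(x(t),\ z(t),\ t\,y(t),\ 1\big).
\]
The arcs with $\det z(0)\ne0$ give a dense subset of $N_{Z_2}$, so we only consider these. The binary quadratic form $z(t)$ is then split over $\psr\CC t$. After a change of basis in $\operatorname{SL}_2(\psr\CC t)$ its lower right entry is zero. Let $\zeta(t)$ be the symmetric matrix which equals $\operatorname{diag}(1,0)$ in this basis. Then $\zeta(0)\ne0$ and
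\[
\det\big(t\,z(t)+s\,\zeta(t)\big)=\det\big(t\,z(t)\big)\qquad\text{for all } s.
\]

Acting on the given arc by $(t,1)\in T(\CC(\!(t)\!))$ produces the arc $(t\,x(t),\,t\,z(t),\,y(t),\,1)$ on $V$, which has the same image in $X$. By the identity above, it is the member $s=0$ of the family of arcs on $V$
\[
\big(t\,x(t),\ \ t\,z(t)+s\,\zeta(t),\ \ y(t),\ \ 1\big),\qquad s\in\AA^1.
\]
For $s\ne0$, these arcs are centered at points of $V^s$ with $x=0$, so their images lie in $N_{Z_1}$. Since $N_{Z_1}$ is closed, it also contains the image of the given arc. The containment is strict because $\ord_{Z_1}\ne\ord_{Z_2}$.
\end{proof}

\subsection{Essential valuations}

From now on $v=\ord_{Z_2}$. Its residue field $k(v)$ is the function field of $Q\times\PP^{c-1}$. It is generated by the residues of the invariant functions
\begin{equation}\label{eq:res}
\frac{x_i}{x_1},\qquad \frac{z_l}{x_1u^3},\qquad \frac{y_j}{y_1},
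\end{equation}
all of which have value $0$. The functions $x_iy_ju^2$ have value $1$. All this can be read from the chart $\{x_1=u=1\}$ of $Y$.

\begin{lemma}\label{lem:drop}
Let $O\subset R$ be local rings of birational varieties, where $O$ is Gorenstein with canonical singularities and $(R,\mm)$ is regular. Let $J\in R$ be the ratio between generators of their canonical modules. If a divisorial valuation $\nu$ is centered at $\mm$ and $0\ne\pp\subsetneq\mm$ is a prime ideal, then
\[
A_O(\nu)\ \ge\ \dim R+\ord_\mm J\ \ge\ A_O(\ord_\pp)+1.
\]
If the first inequality is an equality, then $\nu=\ord_\mm$.
\end{lemma}

\begin{proof}
We have $A_O(\nu)=A_R(\nu)+\nu(J)$ and $A_O(\ord_\pp)=\height\pp+\ord_\pp J$. Since $\nu(J)\ge\ord_\mm J$, the lemma follows from the two facts in Section \ref{sec:disc}.
\end{proof}

\begin{proposition}\label{prop:essential}
On every smooth model $Y'$ proper and birational over $X$, the center of $v$ is a component of the fiber over $0$.
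\end{proposition}

\begin{proof}
Let $(R,\mm,\kappa)$ be the local ring of $Y'$ at the generic point of the center of $v$. Suppose that the statement fails. Then some prime $\pp\subsetneq\mm$ contains the ideal of $0\in X$. In particular $\pp\neq0$, and $\dim R\ge2$.

Since $\pi$ is proper, the rational map $\Spec R\dashrightarrow Y$ is defined on an open set $U$ whose complement has codimension at least two. The pull-back of the $T$-torsor $V^s\to Y$ to $U$ is trivial, because $R$ is factorial. A section gives a morphism $U\to V$, which extends to $\Spec R$. We may therefore regard $x_i,z_l,y_j,u$ as elements of $R$ satisfying \eqref{eq:V}, in such a way that invariant functions keep their meaning in $\CC(X)$. We are free to rescale these elements by $T(R)$.

Their values are non-negative, and $v(x_i)+v(y_j)+2v(u)=1$. Hence $u$ is a unit. Since the functions \eqref{eq:res} have value $0$, there are only two possibilities.

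\medskip
\emph{Case 1: $v(x_i)=v(z_l)=0$ and $v(y_j)=1$ for all indices.}
Rescale so that $x_1=u=1$. Then $R$ dominates the regular local ring $O=\OO_{Y,Z_2}$, and $A_O(v)=c$. The prime $\pp$ contains the functions $x_1y_ju^2=y_j$, which generate the maximal ideal of $O$. Thus $A_O(\ord_\pp)\ge c$, contradicting Lemma \ref{lem:drop}.

\medskip
\emph{Case 2: $v(x_i)=v(z_l)=1$ and $v(y_j)=0$ for all indices.}
Rescale so that $y_1=u=1$. The corresponding slice of $V$ is birational to $X$. It equals $V_0\times\AA^{c-1}$, where
\[
V_0=\{\det z=q(x)+x_1^3\}\subset\AA^{a+3}
\]
has an ordinary double point at the origin. The ring $R$ dominates the local ring $O$ of this slice at the generic point of $\{0\}\times\AA^{c-1}$.

By the description \eqref{eq:res} of $k(v)$, the valuation $v$ is given by the exceptional divisor of the blowing-up of the closed point of $\Spec O$. This blowing-up is a log resolution. So $A_O(v)=a+1$, and every divisorial valuation centered at the closed point has log discrepancy at least $a+1$. Away from the closed point $\Spec O$ is regular, and $\{x=0\}$ has codimension $a$. Since $\pp$ contains $x_iy_1u^2=x_i$ for all $i$, we obtain $A_O(\ord_\pp)\ge a$. Both inequalities of Lemma \ref{lem:drop} are therefore equalities:
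\begin{equation}\label{eq:tight}
v=\ord_\mm,\qquad\qquad \dim R+\ord_\mm J=a+1.
\end{equation}

\emph{Assume first that $a\ge2$.} The classes of the $x_i$ and $z_l$ in $\mm/\mm^2$ define a $\kappa$-linear map
\[
\lambda:(\mm/\mm^2)^*\longrightarrow\kappa^{a+3}.
\]
Reducing the equation of $V_0$ modulo $\mm^3$, we see that the quadratic form $\det z-q(x)$ vanishes identically on the image of $\lambda$. By \eqref{eq:tight}, the field $k(v)$ has transcendence degree $\dim R-1$ over $\kappa$. By \eqref{eq:res}, it is generated over $\kappa$ by the ratios of the components of $\lambda$. Hence $\lambda$ is injective.

The elements $x_i$ lie in $\pp$, so they do not generate $\mm$. By Nakayama's lemma their linear parts vanish on a common non-zero tangent vector. Its image under $\lambda$ is of the form $(0,\zeta)$, where $\zeta\ne0$ is a symmetric matrix over $\kappa$. As the image of $\lambda$ is isotropic, $\det\zeta=0$, and $\zeta$ is orthogonal to the linear part of $z$ for the polar form of the determinant.

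After a change of basis in $\operatorname{SL}_2(\kappa)$, we have $\zeta=\operatorname{diag}(*,0)$. Orthogonality then says that the residue of $z/x_1$, a symmetric matrix over $k(v)$, has lower right entry zero. Its determinant is thus minus a square. This determinant is the residue of $q(x)/x_1^2$. But for $a\ge2$ the form $q$ cuts out a non-empty reduced divisor on $Q$, so $-q(x)/x_1^2$ is not a square in the function field of $Q\times\PP^{c-1}$. This is a contradiction.

\emph{Assume now that $a=1$.} Since $\dim R\ge2$, it follows from \eqref{eq:tight} that $J$ is a unit. The equation of $V_0$ is
\[
z_1z_3=z_2^2+x_1^2+x_1^3,
\]
and its right-hand side is irreducible. So $z_1$ is a prime element of the coordinate ring, and inverting it gives a factorial ring. By Nagata's criterion $O$ is factorial.

As $O$ is singular, there is an element $\varphi/\psi\in R\setminus O$, with $\varphi,\psi\in O$ coprime. The element $\psi$ lies in $\mm$, hence in a prime $\mathfrak q\subset R$ of height one. Then $\varphi\in\mathfrak q$ as well, so $\mathfrak q\cap O$ has height at least two. This gives $A_O(\ord_{\mathfrak q})\ge2$, that is, $J\in\mathfrak q$. We again have a contradiction.
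\end{proof}

\begin{theorem}\label{thm:examples}
The variety $X$ is singular exactly at $0$. Its essential valuations are $\ord_{Z_1}$ and $\ord_{Z_2}$, and its only Nash valuation is $\ord_{Z_1}$. For $a=\lfloor (n-1)/2\rfloor$ and $c=\lceil (n-1)/2\rceil$, the exceptional locus of $\pi$ has dimension $\lfloor n/2\rfloor+1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:geom}, $X\setminus\{0\}$ is smooth. Suppose that $X$ were also smooth at $0$. Applying Proposition \ref{prop:essential} to the blowing-up of $0$, we would get $v=\ord_0$, and hence $v\le\ord_{Z_1}$ on $\OO_{X,0}$. Proposition \ref{prop:contain} gives the reverse inequality, which is impossible because the two valuations are distinct. So $\Sing X=\{0\}$.

By Proposition \ref{prop:contain}, $\ord_{Z_1}$ is the only Nash valuation. By Proposition \ref{prop:essential}, $\ord_{Z_2}$ is also essential. There are no others. Indeed, an essential valuation has center $Z_1$ or $Z_2$ on $Y$, and on the blowing-up of that smooth center its center must be the exceptional divisor. The last assertion follows from $\dim Z_1=c+1$ and $\dim Z_2=a+1$.
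\end{proof}

\begin{remark}\label{rem:product}
The Nash map of $X\times\AA^m$ also fails to be surjective, for every $m\ge0$. To see this, adjoin $m$ variables of degree $(0,0)$. Proposition \ref{prop:contain} is unaffected. In Proposition \ref{prop:essential}, the point $0$ is replaced by $\{0\}\times\AA^m$, the rings $O$ are taken over the generic point of $\AA^m$, and $k(v)$ undergoes a purely transcendental extension. None of the steps of the proof changes.
\end{remark}

We can now put together the positive and negative results.

\begin{corollary}\label{cor:ranges}
The Nash map is bijective for all normal $n$-folds with a small resolution if and only if $n\le4$, and for all normal $n$-folds with a crepant resolution if and only if $n\le3$.
\end{corollary}

\begin{proof}
The positive statements follow from Theorems \ref{thm:four} and \ref{thm:three}. For $n\ge5$, Theorem \ref{thm:examples} with $(a,c)=(2,n-3)$ gives a counterexample with a small resolution. For $n=4$, the choice $(a,c)=(1,2)$ gives a counterexample with a crepant resolution, and Remark \ref{rem:product} extends it to all $n\ge4$.
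\end{proof}

\end{document}
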